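\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,microtype,amsmath,amssymb,amsthm,bbm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\RS}{\mathrm{RS}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Var}{Var}

\title{The free energy of heavy-tailed spin glasses at every tail exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a mean-field spin glass whose symmetric couplings have a regularly varying tail with exponent $\alpha\in(0,2)$. After an explicit sum of single-bond terms is subtracted, the free energy per spin converges for every $\alpha$, and we identify the limit by a M\'ezard--Parisi formula. The limit also exists for non-symmetric couplings whose local field converges in law, provided that its L\'evy measure has no ferromagnetic bias. At zero field, we locate the phase transition and prove that replica symmetry is broken at every temperature below it. We also find the fluctuations of the free energy at all temperatures.
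\end{abstract}

\maketitle

\section{Introduction}

The L\'evy spin glass is a fully connected Ising model whose couplings have a power law tail with exponent $\alpha\in(0,2)$. It goes back to Cizeau and Bouchaud \cite{CB}. Jagannath and Lopatto \cite{JL} proved that its quenched free energy has a thermodynamic limit when $\alpha>1$. For $\alpha\le1$ the couplings are not integrable, and the free energy grows faster than the number of spins. We show that an explicit sum of independent variables accounts for all of this growth. What remains is extensive for every $\alpha$, and we compute its limit.

We first define the model. Fix a field $h\in\R$. For an array $x=(x_e)$ indexed by the pairs $e=\{i,j\}$ of distinct elements of $[N]=\{1,\dots,N\}$, write $\sigma_e=\sigma_i\sigma_j$ and
\[
Z(x)=\sum_{\sigma\in\{-1,1\}^N}\exp\Big(\sum_e x_e\sigma_e+h\sum_i\sigma_i\Big).
\]
The \emph{reduced free energy} of $x$ is
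\begin{equation}\label{e:phi}
\Phi(x)=\log Z(x)-\sum_e\log\cosh x_e=\log\sum_\sigma e^{h\sum_i\sigma_i}\prod_e(1+\sigma_e\tanh x_e).
\end{equation}
Let $J$ be a symmetric random variable such that $\P(|J|>t)$ is regularly varying with index $-\alpha$, and set $a_N=\inf\{t:N\P(|J|>t)\le1\}$. The L\'evy spin glass at inverse temperature $\beta>0$ has couplings $X_e=\beta J_e/a_N$, where the $J_e$ are independent copies of $J$. We write $Z_N=Z(X)$ and $\Phi_N=\Phi(X)$. The sum of $N$ such couplings converges in law to the symmetric stable distribution with L\'evy measure
\begin{equation}\label{e:nu}
\nu(dx)=\frac{\alpha\beta^\alpha}{2}|x|^{-1-\alpha}\,dx.
\end{equation}

We next describe the functional that gives the limit. A \emph{trial} $\tau$ consists of an integer $r\ge1$, numbers $0<\zeta_1<\dots<\zeta_r<1$, and a measurable function $s\colon[0,1]^{r+1}\to[-1,1]$. It is \emph{admissible} if $\sup|s|<1$, and \emph{replica symmetric} if $s$ depends only on its first argument. Let $(w_\gamma)_{\gamma\in\mathbb N^r}$ be the Ruelle probability cascade with parameters $\zeta_1,\dots,\zeta_r$ \cite[Chapter 2]{PanBook}. Independently for each $j\ge1$, place independent uniform variables on the vertices of the tree $\bigcup_{l=0}^r\mathbb N^l$. Let $s_j^\gamma$ be the value of $s$ at the variables on the path from the root to $\gamma$.

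We call a measure on $\R\setminus\{0\}$ \emph{sparse} if it is finite with bounded support. For a symmetric sparse $\nu$, let $(\xi_j)$ be an independent Poisson process with intensity $\nu$, and set $\cP_\nu=\cS_\nu-\cE_\nu$, where
\begin{align*}
\cS_\nu(\tau)&=\E\log\sum_\gamma w_\gamma\sum_{\eps=\pm1}e^{h\eps}\prod_j\big(1+\eps s_j^\gamma\tanh\xi_j\big),\\
\cE_\nu(\tau)&=\frac12\int\E\log\sum_\gamma w_\gamma\big(1+s_1^\gamma s_2^\gamma\tanh x\big)\,\nu(dx).
\end{align*}
For any symmetric L\'evy measure $\nu$, let $\nu_n$ be its restriction to $\{1/n\le|x|\le n\}$. For admissible $\tau$ we put $\cP_\nu(\tau)=\lim_n\cP_{\nu_n}(\tau)$; this limit exists by Lemma~\ref{l:lip}.

Our first result gives the free energy over the whole range of $\alpha$.

\begin{theorem}\label{t:main}
For every $\alpha\in(0,2)$, $\beta>0$, and $h\in\R$, we have
\[
\frac{\Phi_N}{N}\longrightarrow f:=\inf_{\tau\text{ admissible}}\cP_\nu(\tau)\in\R
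\]
in probability. The convergence holds in $L^1$ if $\alpha>1/3$, while $\E\Phi_N=-\infty$ for all $N\ge3$ if $\alpha<1/3$. If $\alpha>1$, then
\[
\lim_{N\to\infty}\frac1N\E\log Z_N=f+\frac12\int\log\cosh x\,\nu(dx).
\]
\end{theorem}

The existence of the limit does not require a power law, and symmetry can be weakened to a one-sided condition.

\begin{theorem}\label{t:general}
For each $N$, let the $X_e$ be independent with law $\mu_N$. Suppose that the convolution powers $\mu_N^{*N}$ converge weakly to a probability measure $\eta$ whose L\'evy measure $\nu$ satisfies
\begin{equation}\label{e:sign}
\nu(B)\le\nu(-B)\qquad\text{for all Borel sets }B\subset(0,\infty).
\end{equation}
Then $\Phi(X)/N$ converges in probability to a finite constant that depends only on $\eta$ and $h$. This constant is a continuous function of $\eta$ on the class defined by \eqref{e:sign}.
\end{theorem}

The drift and Gaussian part of $\eta$ are arbitrary. The theorem therefore covers suitably centered couplings in the domain of attraction of any stable law with skewness parameter in $[-1,0]$, as well as the full domain of attraction of the Gaussian law.

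Our third result concerns the model of Theorem~\ref{t:main} at $h=0$. Let $f_{\RS}$ be the infimum of $\cP_\nu$ over admissible replica symmetric trials. Let $R_{12}=N^{-1}\sum_i\sigma_i^1\sigma_i^2$ be the overlap of two samples from the Gibbs measure $\langle\cdot\rangle$, and define
\[
\beta_\alpha=\Big(\alpha\int_0^\infty\frac{\tanh^2x}{x^{1+\alpha}}\,dx\Big)^{-1/\alpha}.
\]

\begin{theorem}\label{t:phase}
Let $\alpha\in(0,2)$ and $h=0$.
\begin{enumerate}
\item If $\beta\le\beta_\alpha$, then $f=\log2$. If $\beta<\beta_\alpha$, then $\E\langle R_{12}^2\rangle\to0$.
\item If $\beta>\beta_\alpha$, then $f<f_{\RS}<\log2$.
\item If $\beta>\beta_\alpha$ and $\P(|J|>t)=t^{-\alpha}$ for $t\ge1$, then there is no deterministic sequence $q_N$ such that $\E\big\langle\big||R_{12}|-q_N\big|\big\rangle\to0$.
\end{enumerate}
\end{theorem}

Finally, we sharpen self-averaging to a limit law. Set $B_N=a_{N(N-1)/2}/a_N=N^{1/\alpha+o(1)}$, and let $Y_\alpha$ have characteristic function $t\mapsto\exp\int_0^\infty(e^{itx}-1-itx\one_{x\le1})\,\alpha x^{-1-\alpha}\,dx$.

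\begin{theorem}\label{t:fluct}
In the setting of Theorem~\ref{t:main}, there are constants $c_N$ and $c_N'$ such that $(\Phi_N-c_N)/\sqrt N$ is tight and $(\log Z_N-c_N')/(\beta B_N)$ converges in law to $Y_\alpha$.
\end{theorem}

We do not know how to remove \eqref{e:sign}. Without it, Theorem~\ref{t:general} would apply to a ferromagnet on a sparse Erd\H{o}s--R\'enyi graph with a large penalty on the magnetization. This contains the minimum bisection problem, for which the existence of the limit is an open question \cite[Section 4]{Gam}. We use \eqref{e:sign} only through Lemma~\ref{l:sparse}, so our proof reduces the remaining case to sparse models with bounded couplings.

The proofs rest on one estimate. Couplings above a fixed threshold form a subcritical random graph, and a forest contributes the same amount to \eqref{e:phi} at $h=0$ whatever its couplings are. We deduce that, once a few edges on cycles are erased, inserting a coupling of \emph{any} size changes $\Phi$ by a bounded amount in $L^2$. This replaces the finite mean assumption of \cite{JL}. It gives concentration, and it shows that the free energy depends only on $\eta$, so we may pass to a sparse model. For Theorem~\ref{t:phase}, we perturb the best replica symmetric trial by one step of symmetry breaking. The first variation is a multiple of the deficit in the Poincar\'e inequality for even functions on the hypercube, and we show that this deficit is positive.

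\subsection*{Previous work}
The closest work after \cite{JL} is that of Chen, Kim, and Sen \cite{CKS}, who treat symmetric regularly varying couplings. For $\alpha>1$, they prove that the limit exists, express it as an infimum over invariant spin distributions, and prove Theorem~\ref{t:phase}(1) for $\beta<\beta_\alpha$. For $\alpha\le1$, they find the leading superlinear term of $\log Z_N$. They obtain the stable limit in Theorem~\ref{t:fluct} when $\beta<\beta_\alpha$ or $\alpha<1$. They pose two open problems. The first is the M\'ezard--Parisi ansatz, and Theorem~\ref{t:main} gives the corresponding formula for the free energy. The second concerns the overlap, including the prediction from \cite{CB} that it concentrates at a positive value for an interval of $\beta$ above $\beta_\alpha$. Theorem~\ref{t:phase} disproves this prediction, in agreement with the cavity calculations of Janzen, Engel, and M\'ezard \cite{JEM}.

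For sparse models, the M\'ezard--Parisi upper bound is due to Franz and Leone \cite{FL} and Panchenko and Talagrand \cite{PT}. The matching lower bound was recently proved by OpenAI \cite{OAI} and by Panchenko \cite{Pan26}. We use the lower bound only to identify $f$ in Theorem~\ref{t:main}. When $\alpha>1$, this identification is a short step from their theorem and the truncation arguments of \cite{JEM,JL,CKS}.

Several of our tools have precedents. The splitting \eqref{e:phi} is used at high temperature in \cite{ALR,CKS}. Spanning forests were used for strongly disordered spin glasses by Newman and Stein \cite{NS}. Replacing couplings one at a time follows Chatterjee \cite{Cha}, and Starr and Vermesi \cite{SV} compared models with infinitely divisible couplings. The annealed region of the Viana--Bray model was studied in \cite{GT,CEJKK}. For the Sherrington--Kirkpatrick model, Toninelli \cite{Ton} proved symmetry breaking by a one-step perturbation, and our argument is also in the spirit of the result of Auffinger and Chen \cite{AC} that the zero-field Parisi measure has $0$ in its support.

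\subsection*{Outline}
Section~\ref{s:reduction} contains the one-coupling estimate and the resulting universality statement. We prove Theorem~\ref{t:general} in Section~\ref{s:existence} and Theorem~\ref{t:main} in Section~\ref{s:formula}. Sections~\ref{s:phase} and~\ref{s:fluct} are devoted to Theorems~\ref{t:phase} and~\ref{t:fluct}, respectively.

\subsection*{Notation}
The letters $C$ and $c$ stand for positive constants whose values may vary. We write $O_\P(t_N)$ for a sequence that is tight after division by $t_N$, and $|\nu|$ for the total mass of a finite measure $\nu$. To \emph{erase} an entry of an array is to set it to zero. We often use the bound $|\log(1\pm\tanh x)|\le2|x|$.

\section{Reduction to a Sparse Model}\label{s:reduction}

In this section we show that the reduced free energy concentrates, and that to leading order it depends only on the limit law $\eta$. Neither symmetry nor \eqref{e:sign} is assumed.

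\subsection{Convergent arrays}
An infinitely divisible law $\eta$ corresponds to a unique pair $(b,\kappa)$, with $b\in\R$ and $\kappa$ a finite measure, through
\[
\int e^{itx}\,\eta(dx)=\exp\Big(itb+\int\frac{e^{itx}-1-it\tanh x}{\tanh^2x}\,\kappa(dx)\Big).
\]
The integrand is $-t^2/2$ at $x=0$, and $\kappa(dx)=\tanh^2x\,\nu(dx)$ away from $0$. We use two classical facts \cite[Chapter XVII]{Fel}. First, $\eta_n\to\eta$ if and only if $b_n\to b$ and $\kappa_n\to\kappa$ weakly. Second, any weak limit $\eta$ of $\mu_N^{*N}$ is infinitely divisible, and $\mu_N^{*N}\to\eta$ if and only if
\begin{equation}\label{e:conv}
N\int\tanh x\,\mu_N(dx)\to b,\qquad N\tanh^2x\,\mu_N(dx)\to\kappa\ \text{ weakly}.
\end{equation}
In this case we say that the i.i.d.\ arrays with laws $\mu_N$ \emph{have limit $\eta$}.

Fix constants $L,A\ge1$. An array $X$ on $N$ vertices is \emph{tame} if its entries are independent and, for every $e$,
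\[
\P(|X_e|>L)\le\frac1{2N},\qquad\big|\E[\tanh X_e\,\one_{|X_e|\le L}]\big|\le\frac AN,\qquad\E\tanh^2X_e\le\frac AN.
\]
By \eqref{e:conv}, arrays that have a limit are tame for suitable $L,A$ and all large $N$. Constants in this section depend only on $L$, $A$, and $h$.

\subsection{The trimmed model}
Call $e$ \emph{strong} if $|x_e|>L$, and \emph{weak} otherwise. List the strong edges by decreasing modulus, breaking ties by a fixed order. Let $x^*$ be obtained by erasing each strong edge that comes last on some cycle of strong edges. The surviving strong edges form the maximum spanning forest of the strong graph. Set
\[
\Phi^*(x)=\Phi(x^*),\qquad\Xi(x)=\sum_e|x_e-x_e^*|,
\]
so that $|\Phi(x)-\Phi^*(x)|\le2\Xi(x)$.

We recall how this forest changes when a zero entry is replaced by $y$ with $|y|>L$. If its endpoints lie in different strong components, then $y$ is simply inserted into $x^*$. Otherwise, $y$ is inserted and one entry of modulus at most $|y|$ is erased.

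\begin{lemma}\label{l:trim}
Suppose that $X$ has a limit, and let $p_N(u)=N\P(|X_e|>u)$. Then $\Xi(X)=O_\P(1)$, and $\E\,\Xi(X)\le L+\int_L^\infty p_N(u)^3\,du$ for large $N$.
\end{lemma}

\begin{proof}
Let $u\ge L$. An erased edge of modulus greater than $u$ is the last edge of a cycle whose edges all have modulus greater than $u$, and a cycle has only one last edge. Since $p_N(u)\le1/2$, the expected number of such erased edges is at most
\[
\sum_{\ell\ge3}\frac{p_N(u)^\ell}{2\ell}\le p_N(u)^3.
\]
Integrating in $u$ bounds the mean. We also get $\P(\Xi>K^2)\le K^{-1}+p_N(K)^3$ for $K\ge L$, and $\limsup_Np_N(K)\to0$ as $K\to\infty$ by \eqref{e:conv}.
\end{proof}

\subsection{Changing one coupling}
The next lemma is the main estimate. Its first bound is uniform in the size of the new coupling.

\begin{lemma}\label{l:edge}
Let $X$ be tame with $X_e=0$. Let $X^y$ be the array with this entry replaced by $y\in\R$, and set $\Delta(y)=\Phi^*(X^y)-\Phi^*(X)$. If $\langle\cdot\rangle$ is the Gibbs measure of $X^*$, then
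\begin{gather}
\E\,\Delta(y)^2\le C\tanh^2y,\label{e:edge1}\\
\E\big|\Delta(y)-\log(1+\langle\sigma_e\rangle\tanh y)\big|\le\frac{2|y|}N\one_{|y|>L}.\label{e:edge2}
\end{gather}
\end{lemma}

\begin{proof}
If $|y|\le L$, then $\Delta(y)=\log(1+\langle\sigma_e\rangle\tanh y)$, and both claims follow. Let $|y|>L$. The same identity holds unless a strong path joins the endpoints of $e$. That event has probability at most $\sum_{\ell\ge2}N^{\ell-1}(2N)^{-\ell}\le1/N$, and on it the error is at most $2|y|$. This proves \eqref{e:edge2}.

Let $U$ be the union of the strong components of $X$ that contain the endpoints of $e$. Each component is dominated by a branching process with offspring law $\mathrm{Bin}(N,1/2N)$, so $\E|U|^2\le C$. Condition on the strong edges of $X$ and their values, and write $\E'$ for the conditional expectation. The weak entries remain independent. For each of them, $\theta=\tanh X_{e'}$ satisfies $|\theta|\le\tanh L$, $|\E'\theta|\le2A/N$, and $\E'\theta^2\le2A/N$. Using $(1+z)^{-1}=1-z+z^2/(1+z)$, we obtain
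\[
\E'(1\pm\theta)\le1+C/N,\qquad\E'(1\pm\theta)^{-1}\le1+C/N.
\]

Let $x$ be either $X^*$ or $(X^y)^*$, and let $x'$ be obtained from $x$ by erasing the weak entries that meet $U$. Then
\[
D:=\Phi(x)-\Phi(x')=\log\Big\langle\prod_{e'}(1+\sigma_{e'}\tanh X_{e'})\Big\rangle_{x'}.
\]
The product has at most $N|U|$ factors, and their couplings are conditionally independent of $x'$. Hence $\E'e^D\le e^{C|U|}$. By Jensen's inequality for $\langle\cdot\rangle_{x'}$, we also have $\E'e^{-D}\le e^{C|U|}$. It follows that $\E'D^2\le C|U|^2$.

In $x'$, no nonzero entry joins $U$ to its complement, and the nonzero entries inside $U$ form a forest. Summing over leaves one at a time gives
\[
\sum_{\sigma\in\{-1,1\}^U}\prod_{e'\subset U}(1+\sigma_{e'}\tanh x'_{e'})=2^{|U|}.
\]
Therefore $\Phi(x')$ is within $(\log2+|h|)|U|$ of the reduced free energy of the restriction of $x$ to $[N]\setminus U$. This restriction is the same for both choices of $x$. We conclude that $\E'\Delta(y)^2\le C|U|^2$, which gives \eqref{e:edge1}.
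\end{proof}

We record some consequences for a tame array $X$. Inserting its entries one at a time shows that $\Phi^*(X)\in L^2$. The Efron--Stein inequality and \eqref{e:edge1} then give
\begin{equation}\label{e:var}
\Var\Phi^*(X)\le C\sum_e\E\tanh^2X_e\le CN.
\end{equation}
Let $X'$ be another tame array, and let $\mu_e$ and $\mu_e'$ be the laws of $X_e$ and $X_e'$. Replacing the entries one at a time, we find
\begin{equation}\label{e:swap}
\E\Phi^*(X)-\E\Phi^*(X')=\sum_e\int\psi_e(y)\,(\mu_e-\mu_e')(dy),
\end{equation}
where $\psi_e(y)=\E\Delta(y)$ is computed for a tame hybrid of the two arrays. By Lemma~\ref{l:edge},
\begin{equation}\label{e:psi}
|\psi_e(y)|\le C,\qquad\Big|\psi_e(y)-\sum_{k\ge1}c_{e,k}\tanh^ky\Big|\le\frac{2|y|}N\one_{|y|>L},
\end{equation}
with $c_{e,k}=(-1)^{k+1}\E\langle\sigma_e\rangle^k/k\in[-1,1]$. We use the series for $|y|\le L$ and the uniform bound for $|y|>L$. Taking $X'=0$ gives $|\E\Phi^*(X)|\le CN$. If all the laws are symmetric, then the odd terms cancel, and
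\begin{equation}\label{e:symswap}
|\E\Phi^*(X)-\E\Phi^*(X')|\le C\sum_e\int\tanh^2y\,|\mu_e-\mu_e'|(dy).
\end{equation}
Finally, Lemma~\ref{l:trim} and \eqref{e:var} show that whenever $X$ has a limit,
\begin{equation}\label{e:conc}
\Phi(X)=\E\Phi^*(X)+O_\P(\sqrt N).
\end{equation}

\subsection{Universality}

\begin{proposition}\label{p:univ}
If $X$ and $X'$ have the same limit, then $(\Phi(X)-\Phi(X'))/N\to0$ in probability.
\end{proposition}

\begin{proof}
Choose $L$ and $A$ that work for both arrays. By \eqref{e:conc}, it is enough to compare the means of $\Phi^*$. Take $K>L$ with $\kappa(\{-K,K\})=0$, and set
\[
d_{k,N}=N\int_{|y|\le K}\tanh^ky\,(\mu_N-\mu_N')(dy).
\]
By \eqref{e:conv}, $d_{k,N}\to0$ for each $k\ge1$. Moreover, $|d_{k,N}|\le2A\tanh^{k-2}K$ for $k\ge2$, so $\sum_k|d_{k,N}|\to0$. From \eqref{e:swap} and \eqref{e:psi},
\[
\frac1N|\E\Phi^*(X)-\E\Phi^*(X')|\le\sum_k|d_{k,N}|+\frac{CK}N+CN(\mu_N+\mu_N')(|y|>K).
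\]
The right side vanishes when we let $N\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{lemma}\label{l:diag}
Let $\eta_n\to\eta$ be infinitely divisible laws. Suppose that, for each $n$, there are arrays with limit $\eta_n$ for which $\Phi/N\to f_n$ in probability. Then $f_n$ has a finite limit, and $\Phi(X)/N\to\lim_nf_n$ in probability for all arrays $X$ with limit $\eta$.
\end{lemma}

\begin{proof}
Fix $X$ with limit $\eta$; the $N$-th convolution roots of $\eta$ give one example. Choose a subsequence along which $f_n\to f\in[-\infty,\infty]$, and let $n(N)\to\infty$ within it. Let $X'$ be the array on $N$ vertices taken from the $n(N)$-th family. If $n(N)$ grows slowly enough, then $X'$ has limit $\eta$, and $\Phi(X')/N-f_{n(N)}\to0$ in probability. Proposition~\ref{p:univ} gives $\Phi(X)/N\to f$. Thus $f$ does not depend on the subsequence. It is finite by \eqref{e:conc} and the bound $|\E\Phi^*(X)|\le CN$.
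\end{proof}

\section{Existence of the Limit}\label{s:existence}

\subsection{The sparse model}
Let $\nu$ be sparse. On each ordered pair $(i,j)\in[N]^2$, place an independent Poisson process of weights with intensity $\nu/2N$. Let $\Phi_N^\circ$ be given by the last expression in \eqref{e:phi}, with one factor $1+\sigma_i\sigma_j\tanh\xi$ for each weight $\xi$ on $(i,j)$.

For $e=\{i,j\}$, let $X_e$ be the sum of the weights on $(i,j)$ and $(j,i)$. These arrays have as their limit the compound Poisson law with L\'evy measure $\nu$, for which $b=\int\tanh x\,\nu(dx)$. Only loops and pairs carrying several weights contribute to $\Phi_N^\circ-\Phi(X)$. The expected number of weights involved is bounded, so
\begin{equation}\label{e:poisson}
\E|\Phi_N^\circ-\Phi(X)|=O(1).
\end{equation}

The following lemma is the standard interpolation argument of \cite{FL,GT,BGT}, which we include for completeness.

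\begin{lemma}\label{l:sparse}
If $\nu$ is sparse and satisfies \eqref{e:sign}, then $\Phi_N^\circ/N$ converges in $L^1$ to a finite constant.
\end{lemma}

\begin{proof}
Split $[N]$ into blocks of sizes $N_1$ and $N_2$. For $t\in[0,1]$, give every ordered pair the intensity $t\nu/2N$, and add $(1-t)\nu/2N_l$ if the pair lies within block $l$. Let $\varphi(t)$ be the mean reduced free energy, and set $m_k=\int\tanh^kx\,\nu(dx)$. Differentiating in the Poisson intensities and expanding the logarithm gives
\[
\varphi'(t)=\sum_{k\ge1}\frac{(-1)^{k+1}m_k}{2k}\,\E\big\langle NR_k^2-N_1R_{k,1}^2-N_2R_{k,2}^2\big\rangle_t.
\]
Here $R_k$ and $R_{k,l}$ are the averages of $\sigma_i^1\cdots\sigma_i^k$ over $[N]$ and over block $l$. The quantity in brackets is nonpositive by convexity, and $(-1)^{k+1}m_k\le0$ by \eqref{e:sign}. Hence $\varphi(1)\ge\varphi(0)$, so $\E\Phi_N^\circ$ is superadditive. Each weight changes $\Phi_N^\circ$ by a bounded amount, so its mean and variance are $O(N)$. Fekete's lemma completes the proof.
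\end{proof}

\subsection{Proof of Theorem~\ref{t:general}}
Let $X$ be the array attached above to a sparse measure satisfying \eqref{e:sign}. We first add a constant $\chi/N$, with $\chi\ge0$, to every entry. This translates the limit law by $\chi$. It adds $\chi Nm^2/2-\chi/2$ to the exponent in $Z$, where $m=N^{-1}\sum_i\sigma_i$, and it changes $\sum_e\log\cosh X_e$ by $O(1)$ in $L^1$. We have $m^2/2=\max_{|y|\le1}(my-y^2/2)$, and $m$ takes $N+1$ values. Displaying the field as a subscript, we deduce that
\[
\Phi_h(X+\chi/N)=\max_{|y|\le1}\big\{\Phi_{h+\chi y}(X)-\chi Ny^2/2\big\}+O_\P(\log N).
\]
The function $h\mapsto\Phi_h(X)/N$ is $1$-Lipschitz, and it converges in probability at each $h$ by Lemma~\ref{l:sparse} and \eqref{e:poisson}. Therefore $\Phi_h(X+\chi/N)/N$ converges in probability to a constant.

Now let $\eta$ satisfy \eqref{e:sign}, and define
\[
\nu_n'=\nu|_{\{1/n\le|x|\le n\}}+\frac{\kappa(\{0\})}{2\tanh^2(1/n)}\big(\delta_{1/n}+\delta_{-1/n}\big),\qquad\chi_n=b-\int\tanh x\,\nu_n'(dx).
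\]
If $\chi_n\ge0$, let $\eta_n$ be the compound Poisson law of $\nu_n'$, translated by $\chi_n$. If $\chi_n<0$, choose $0<x_n\le1/(n(1+|\chi_n|))$, and let $\eta_n$ be the compound Poisson law of $\nu_n'+(|\chi_n|/\tanh x_n)\delta_{-x_n}$. In both cases the sparse measure satisfies \eqref{e:sign}. Also $b_n=b$ and $\kappa_n\to\kappa$, so $\eta_n\to\eta$. Lemma~\ref{l:diag} gives the existence of the limit, and a second application of that lemma gives its continuity. \qed

\section{The M\'ezard--Parisi Formula}\label{s:formula}

For a symmetric L\'evy measure $\nu$, let $f(\nu)$ be the limit in Theorem~\ref{t:general} for the symmetric law $\eta$ with L\'evy measure $\nu$ and no Gaussian part. Set
\[
\omega_n=\int\tanh^2x\,(\nu-\nu_n)(dx).
\]
Then $\omega_n\to0$, and $f(\nu_n)\to f(\nu)$ by continuity. We use the following result for sparse models.

\begin{theorem}[{\cite{OAI}; see also \cite{Pan26}}]\label{t:MP}
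If $\nu$ is symmetric and sparse, then for every $h\in\R$,
\[
\lim_{N\to\infty}\frac1N\E\Phi_N^\circ=\inf_\tau\cP_\nu(\tau).
\]
\end{theorem}

This is the main theorem of \cite{OAI} for the two-spin interaction $\xi\sigma\sigma'$, with $\xi\sim\nu/|\nu|$ and density $|\nu|/2$, after $\frac12\int\log\cosh x\,\nu(dx)$ is subtracted from both sides. The functional is written there with iterated power means; for the equivalent cascade form, see \cite[Section 5]{PT}. The inequality ``$\le$'' is proved in \cite{PT}.

By \eqref{e:poisson}, the left side equals $f(\nu)$. Let $\rho\tau$ denote the trial obtained by replacing $s$ with $\rho s$. For sparse $\nu$, dominated convergence gives $\cP_\nu(\rho\tau)\to\cP_\nu(\tau)$ as $\rho\uparrow1$. In the sparse case it therefore makes no difference whether trials are required to be admissible.

\begin{lemma}\label{l:lip}
If $\nu$ and $\nu'$ are symmetric and sparse, and $\sup|s|\le\rho<1$, then
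\[
|\cP_{\nu+\nu'}(\tau)-\cP_\nu(\tau)|\le\frac1{1-\rho^2}\int\tanh^2x\,\nu'(dx).
\]
\end{lemma}

\begin{proof}
Both $\frac d{dt}\cS_{\nu+t\nu'}(\tau)$ and $2\cE_{\nu'}(\tau)$ have the form
\[
\int\E\log(1+V\tanh x)\,\nu'(dx)=\frac12\int\E\log(1-V^2\tanh^2x)\,\nu'(dx),
\]
where $|V|\le\rho$. In the first case, $V$ is an average of $\eps s_0^\gamma$ over $(\gamma,\eps)$, for a fresh copy $s_0$ of the $s_j$. In the second, $V=\sum_\gamma w_\gamma s_1^\gamma s_2^\gamma$. The claim follows from $|\log(1-z)|\le z/(1-\rho^2)$ for $0\le z\le\rho^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorem~\ref{t:general} gives $\Phi_N/N\to f(\nu)$ in probability. For admissible $\tau$, we have
\[
f(\nu)=\lim_nf(\nu_n)\le\lim_n\cP_{\nu_n}(\tau)=\cP_\nu(\tau).
\]

For the reverse inequality, let $\nu_n^\rho$ be the image of $\nu_n$ under $x\mapsto\artanh(\rho\tanh x)$, where $\rho\in(0,1)$. For every trial $\tau$, we have $\cS_{\nu_n}(\rho\tau)=\cS_{\nu_n^\rho}(\tau)$. With $V=\sum_\gamma w_\gamma s_1^\gamma s_2^\gamma$, we also have
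\[
\cE_{\nu_n}(\rho\tau)=\frac14\int\E\log(1-\rho^4V^2\tanh^2x)\,d\nu_n\ge\frac14\int\E\log(1-\rho^2V^2\tanh^2x)\,d\nu_n=\cE_{\nu_n^\rho}(\tau).
\]
Lemma~\ref{l:lip} now gives $\cP_\nu(\rho\tau)\le\cP_{\nu_n^\rho}(\tau)+\omega_n/(1-\rho^2)$. Since $\rho\tau$ is admissible, Theorem~\ref{t:MP} yields
\[
\inf_{\tau\text{ admissible}}\cP_\nu(\tau)\le f(\nu_n^\rho)+\frac{\omega_n}{1-\rho^2}.
\]
Choose $\rho=\rho_n\to1$ so slowly that the last term vanishes. The measures $\tanh^2x\,\nu_n^{\rho_n}(dx)$ converge weakly to $\tanh^2x\,\nu(dx)$, so $f(\nu_n^{\rho_n})\to f(\nu)$. This proves the formula.

Suppose that $\alpha>1/3$, and fix $\alpha'\in(1/3,\alpha)$. Potter's bounds for regularly varying functions give $p_N(u)\le Cu^{-\alpha'}$ for $u\ge1$ and large $N$. Then $\E\,\Xi(X)=O(1)$ by Lemma~\ref{l:trim}, and convergence in $L^1$ follows from \eqref{e:var}. If $\alpha>1$, we may take $\alpha'>1$. This bound and \eqref{e:conv} give $N\E\log\cosh X_e\to\int\log\cosh x\,\nu(dx)$, which proves the statement about $\E\log Z_N$.

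Finally, fix $N\ge3$, and note that $\Phi_N$ is bounded above. With probability $\frac12\P(|X_e|>t)^3$, the three couplings on the triangle $\{1,2,3\}$ have moduli greater than $t$ and a negative product. On this event, every term in \eqref{e:phi} has a factor at most $1-\tanh t\le2e^{-2t}$, so $\Phi_N\le C(N)-2t$. If $\alpha<1/3$, this probability is not integrable in $t$, and hence $\E\Phi_N=-\infty$.
\end{proof}

\section{The Phase Transition}\label{s:phase}

Throughout this section, $h=0$ and $\lambda=\int\tanh^2x\,\nu(dx)$. For the measure \eqref{e:nu}, we have $\lambda=(\beta/\beta_\alpha)^\alpha$.

\subsection{High temperature}

\begin{proof}[Proof of Theorem~\ref{t:phase}(1)]
We use the second moment method, as in \cite{GT,CKS}. Let $\lambda<\lambda'<1$, and set $\widehat Z=e^{\Phi_N}$ and $\lambda_N=N\E\tanh^2X_e$, so that $\lambda_N\to\lambda$. By symmetry, $\E\widehat Z=2^N$. For $\phi\ge0$,
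\[
\E\big[\widehat Z^2\langle\phi(R_{12})\rangle\big]=\sum_{\sigma^1,\sigma^2}\phi(R_{12})\prod_e\Big(1+\frac{\lambda_N}N\sigma_e^1\sigma_e^2\Big)\le4^N\,\E\big[\phi(R)e^{\lambda_NNR^2/2}\big],
\]
where $R$ is the average of $N$ independent fair signs. Recall that $\E e^{\lambda'NR^2/2}\le(1-\lambda')^{-1/2}$. Taking $\phi=1$, the Paley--Zygmund inequality gives $\P(\widehat Z\ge2^{N-1})\ge c$, so $f\ge\log2$. Markov's inequality gives $f\le\log2$. The case $\lambda=1$ follows from the continuity in Theorem~\ref{t:general}.

For $\phi(R)=\one_{|R|>\delta}$, the right side above is at most $C4^Ne^{-cN}$, with $c=c(\delta)$. Since $\widehat Z\ge2^Ne^{-cN/4}$ with probability tending to one, $\langle\phi(R_{12})\rangle\to0$ in probability.
\end{proof}

\subsection{Replica symmetry breaking}
For symmetric sparse $\nu$, the value of a replica symmetric trial depends only on the law $\pi$ of $|s|$. We write it as $\cP_\nu(\pi)$, and let $f_{\RS}(\nu)$ be its infimum over probability measures $\pi$ on $[0,1]$. The next proposition holds for general $\nu$, so it also covers the Viana--Bray model.

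\begin{proposition}\label{p:rsb}
Let $\nu$ be a symmetric L\'evy measure with $\lambda>1$. There exist $t\in(0,1)$ and $c>0$ such that, for all large $n$,
\[
f(\nu_n)+c\le f_{\RS}(\nu_n)\le\cP_{\nu_n}(\delta_t)\le\log2-c.
\]
\end{proposition}

\begin{proof}
All constants below are independent of $n$. Let $(\xi_j)$ be a Poisson process with intensity $\nu_n$. Let the $S_j$ have law $\pi$ and the $\eps_j$ be fair signs, all independent. Define
\[
u_j=\artanh(S_j\tanh|\xi_j|),\qquad W=\sum_j\eps_ju_j.
\]
With $m_k=\int\tanh^kx\,\nu_n(dx)$, we have
\begin{equation}\label{e:RS}
\cP_{\nu_n}(\pi)=\log2+\E\log\cosh W-\E\sum_j\log\cosh u_j+\frac12Q(\pi,\pi),
\end{equation}
where $Q$ is the positive semidefinite bilinear form
\[
Q(\pi,\pi')=-\iiint\log(1+ss'\tanh x)\,\nu_n(dx)\,\pi(ds)\,\pi'(ds')=\sum_{k\ge1}\frac{m_{2k}}{2k}\int s^{2k}\,d\pi\int s^{2k}\,d\pi'.
\]

\emph{Step 1: a small constant trial.} Let $\pi=\delta_t$ with $t\le1/2$. The cumulant of $W$ of order $2k$ is $\E\sum_ju_j^{2k}=O(t^{2k})$, and its variance is $m_2t^2+O(t^4)$. We insert the expansion $\log\cosh y=y^2/2-y^4/12+O(y^6)$, valid for all real $y$, into \eqref{e:RS}. This gives
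\[
\cP_{\nu_n}(\delta_t)=\log2-\frac14m_2(m_2-1)t^4+O(t^6).
\]
Since $m_2\to\lambda>1$, a small fixed $t$ gives the last inequality of the proposition.

\emph{Step 2: the minimizer is a fixed point.} The map $\pi\mapsto\cP_{\nu_n}(\pi)$ is weakly continuous, so it has a minimizer. From now on $\pi$ is a minimizer, and $\hat\pi$ is the law of $\tanh|W|$. Adding a point $(x,s)$ to the marked Poisson process changes the logarithm in $\cS_{\nu_n}$ by $\log(1+s\tanh x\tanh W)$. Hence
\[
\frac d{dv}\Big|_{v=0}\cP_{\nu_n}\big(\pi+v(\hat\pi-\pi)\big)=-Q(\hat\pi,\hat\pi-\pi)+Q(\pi,\hat\pi-\pi)=-Q(\hat\pi-\pi,\hat\pi-\pi).
\]
The left side is nonnegative, so $\pi$ and $\hat\pi$ have the same even moments. Thus $\pi=\hat\pi$.

\emph{Step 3: uniform bounds.} By Step 2, we may write $S_j=\tanh|W_j|$ with independent copies $W_j$ of $W$. Then $u_j\le\min(|\xi_j|,|W_j|)$. Choose $K$ with $\nu(|x|>K)\le1/8$, and then $a_0>0$ with $\int_{|x|\le K}(\cosh(a_0x)-1)\,\nu(dx)\le1/8$. The function $M(a)=\E e^{aW}=\E\cosh(aW)$ is finite and continuous, because $\nu_n$ is sparse. For $0\le a\le a_0$,
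\[
M(a)=\exp\E\sum_j\big(\cosh(au_j)-1\big)\le\exp\Big(\frac{1+M(a)}8\Big).
\]
This excludes $M(a)=2$. As $M(0)=1$, we conclude that $M(a_0)<2$, and so
\begin{equation}\label{e:apriori}
\E e^{a_0|W|}\le4,\qquad\E\sum_ju_j^4\le\E W^4\le C.
\end{equation}
On the other hand, \eqref{e:RS} is at least $\log2-\frac12\E\sum_ju_j^2=\log2-\frac12\E W^2$. By Step 1, $\E W^2\ge c$. The Paley--Zygmund inequality then gives a constant $c_1>0$ with
\begin{equation}\label{e:nontrivial}
\P(|W|\ge c_1)\ge c_1.
\end{equation}

\emph{Step 4: one step of symmetry breaking.} Let $\tau_\zeta$ be the trial with $r=1$ and $\zeta_1=\zeta$ in which $|s|$ is a function of the root variable with law $\pi$, and the sign of $s$ is a fair sign determined by the leaf variable. Write $\E_\eps$ for the average over the signs $\eps_j$, and set
\[
\Gamma=\log\cosh W-\E_\eps\log\cosh W,\qquad z(x)=\artanh(S_1S_2\tanh|x|).
\]
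For i.i.d.\ bounded $V_\gamma$, the cascade satisfies $\E\log\sum_\gamma w_\gamma e^{V_\gamma}=\zeta^{-1}\log\E e^{\zeta V_1}$ \cite[Chapter 2]{PanBook}. Applying this conditionally on the couplings and root variables gives
\[
\cP_{\nu_n}(\tau_\zeta)-\cP_{\nu_n}(\pi)=\frac1\zeta\E\log\E_\eps e^{\zeta\Gamma}-\frac1{2\zeta}\int\E\log\cosh(\zeta z(x))\,\nu_n(dx).
\]
Since $|\Gamma|\le|W|+\E_\eps|W|$, the bounds \eqref{e:apriori} give $\E e^{a_0|\Gamma|/2}\le4$. They also give $\int\E z(x)^4\,\nu_n(dx)\le C$. We use $\log y\le y-1$ in the first term and $\log\cosh y\ge y^2/2-y^4/12$ in the second. For small $\zeta$, we obtain
\begin{equation}\label{e:1rsb}
\cP_{\nu_n}(\tau_\zeta)-\cP_{\nu_n}(\pi)\le-\frac\zeta4\Big(\int\E z(x)^2\,\nu_n(dx)-2\E\Gamma^2\Big)+C\zeta^2.
\end{equation}

Given the $u_j$, expand $\Gamma=\sum_I\widehat\Gamma(I)\prod_{j\in I}\eps_j$. Only nonempty sets $I$ of even size occur, since $\Gamma$ is centered and even. The discrete derivative in $\eps_j$ is
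\[
D_j\Gamma=\tfrac12\big(\Gamma|_{\eps_j=1}-\Gamma|_{\eps_j=-1}\big)=\artanh\big(\tanh u_j\tanh(W-\eps_ju_j)\big).
\]
By the Mecke formula and the identity $\hat\pi=\pi$,
\[
\E\sum_I|I|\,\widehat\Gamma(I)^2=\E\sum_j(D_j\Gamma)^2=\int\E z(x)^2\,\nu_n(dx).
\]
The quantity in parentheses in \eqref{e:1rsb} is therefore
\begin{equation}\label{e:deficit}
\E\sum_I(|I|-2)\widehat\Gamma(I)^2\ge2\,\E\sum_{|I|\ge4}\widehat\Gamma(I)^2.
\end{equation}

\emph{Step 5: the deficit is bounded below.} Fix $0<x_1<x_2$ with $\nu([x_1,x_2])>0$, and set $u_-=\artanh(\tanh x_1\tanh c_1)$. The $u_j$ form a Poisson process. By \eqref{e:nontrivial}, the mass that its intensity gives to $[u_-,x_2]$ lies between $c$ and $\nu(|x|\ge u_-)$. Let $W'$ be the contribution to $W$ of the points outside this interval. It is independent of the points inside, and $\E(W')^2\le\E W^2\le C$. Thus $\P(|W'|\le K')\ge1/2$ for some constant $K'$.

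Fix an integer $k$ with $ku_-\ge K'+4x_2+1$. With probability at least $c$, the interval contains exactly $k+4$ points. On this event, choose a set $T$ of four of them, independently of the signs, and let $D_T=\prod_{j\in T}D_j$. With $g=\log\cosh$, we have $\sum_{I\supseteq T}\widehat\Gamma(I)^2=\E_\eps(D_T\Gamma)^2$ and
\[
D_T\Gamma=\frac1{16}\int_{\prod_{j\in T}[-u_j,u_j]}g^{(4)}\Big(\sum_{j\notin T}\eps_ju_j+y_1+y_2+y_3+y_4\Big)\,dy.
\]
With conditional probability at least $2^{-k-1}$, the other $k$ points in the interval have positive signs and $|W'|\le K'$. The argument of $g^{(4)}$ then lies in $[1,(k+4)x_2+K']$. On this interval, $g^{(4)}=\cosh^{-2}(4-6\cosh^{-2})$ is bounded below by a positive constant. Hence $D_T\Gamma\ge c$ with probability at least $c$, and \eqref{e:deficit} is bounded below.

Taking $\zeta$ small and fixed in \eqref{e:1rsb}, we get $\cP_{\nu_n}(\tau_\zeta)\le f_{\RS}(\nu_n)-c$. The upper bound in Theorem~\ref{t:MP} completes the proof.
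\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:phase}(2)]
For every admissible replica symmetric trial $\tau$, Proposition~\ref{p:rsb} gives
\[
\cP_\nu(\tau)=\lim_n\cP_{\nu_n}(\tau)\ge\lim_nf(\nu_n)+c=f+c.
\]
The constant trial $s=t$ gives $f_{\RS}\le\log2-c$.
\end{proof}

\subsection{The overlap}
We use the cavity scheme of Aizenman, Sims, and Starr \cite{ASS}, in the form developed for sparse models by Panchenko \cite{Pan13}.

\begin{proof}[Proof of Theorem~\ref{t:phase}(3)]
Suppose that such a sequence $q_N$ exists. Here $\mu_N$ is the restriction of $\nu/N$ to $\{|x|\ge t_N\}$, where $t_N=\beta N^{-1/\alpha}$. Choose $L$ with $\nu(|x|>L)\le1/8$. For each fixed $n$ and all large $N$, the arrays below are tame, with constants independent of $n$.

Let $F_N=\E\Phi^*(X)$ for the model on $N$ vertices. By \eqref{e:conc}, $F_N/N\to f$. We may therefore work along a subsequence on which $\limsup(F_{N+1}-F_N)\le f$ and $q_N\to q$. Let $Y$ be obtained from $X$ by erasing each entry independently with probability $1/(N+1)$. We write $G_x$ for the Gibbs measure of an array $x$, and from now on $\langle\cdot\rangle$ refers to $G_{Y^*}$.

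\emph{Step 1: the overlap concentrates under $G_{Y^*}$.} Let $V=\prod(1+\sigma_e\tanh X_e)$, with the product taken over the erased entries. The relative entropy of $G_Y$ with respect to $G_X$ is
\[
\mathcal H=\log\int V\,dG_Y-\int\log V\,dG_Y.
\]
By Jensen's inequality, its average over the signs of the erased entries is at most $\sum\log\cosh X_e$, summed over those entries. An erased entry of modulus greater than $K$ exists with probability at most $\nu(|x|>K)$. The other erased entries contribute at most $\int_{|x|\le K}\log\cosh x\,\nu(dx)$ to the mean of this sum. Hence $\mathcal H=O_\P(1)$.

For every set $B$ of pairs of configurations, the entropy inequality gives
\[
G_Y^{\otimes2}(B)\log\frac1{G_X^{\otimes2}(B)}\le2\mathcal H+\log2.
\]
Moreover, $G_{Y^*}\le e^{2\Xi(Y)}G_Y$, and $\Xi(Y)=O_\P(1)$ by Lemma~\ref{l:trim}. Taking $B=\{||R_{12}|-q|>\delta\}$, we conclude that $\E\langle||R_{12}|-q|\rangle\to0$.

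\emph{Step 2: the cavity increment.} Fix $n$. Let $Y^+$ be obtained from $Y$ by adding a vertex whose couplings are independent, with law equal to $\nu_n/N$ away from $0$. Let $\widetilde Y$ be obtained by overwriting each entry of $Y$ independently, with probability $|\nu_n|/N^2$, by a sample from $\nu_n/|\nu_n|$.

Away from $0$, the law of $Y_e$ differs from $\mu_{N+1}$ by a mass $1/(N+1)$ carried by $[-t_N,t_N]$, and $Nt_N^2\to0$. It differs from $\mu_N$ by the restriction of $\nu/(N(N+1))$ to $\{|x|\ge t_N\}$. Thus \eqref{e:symswap} gives
\[
|F_{N+1}-\E\Phi^*(Y^+)|+|F_N-\E\Phi^*(\widetilde Y)|\le C\omega_n+o(1).
\]
Let $(\xi_j)$ and $(\xi_j')$ be Poisson processes with intensities $\nu_n$ and $\nu_n/2$, and let $i_j,k_j,l_j$ be uniform on $[N]$, all independent of each other and of $Y$. We claim that
\begin{align*}
\E\Phi^*(Y^+)-\E\Phi^*(Y)&=\cS_N+o(1),&\cS_N&=\E\log\Big\langle\sum_{\eps=\pm1}\prod_j(1+\eps\sigma_{i_j}\tanh\xi_j)\Big\rangle,\\
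\E\Phi^*(\widetilde Y)-\E\Phi^*(Y)&=\cE_N+o(1),&\cE_N&=\E\log\Big\langle\prod_j(1+\sigma_{k_j}\sigma_{l_j}\tanh\xi_j')\Big\rangle.
\end{align*}

The new entries can be coupled to agree with these Poisson families with probability $1-o(1)$. With probability $1-o(1)$, their endpoints in $[N]$ lie in distinct strong components of $Y$, so they create no strong cycle. The overwritten entries of $Y$ have total modulus tending to $0$ in probability. Hence, in each line, the difference of the random variables under the expectations tends to $0$ in probability. These variables are also bounded in $L^2$. Indeed, erasing the overwritten entries changes $\Phi^*$ by $o(1)$ in $L^2$, by \eqref{e:edge1}, and inserting each new entry changes it by at most $4n$. This proves the claim, and so
\begin{equation}\label{e:cavity}
F_{N+1}-F_N\ge\cS_N-\cE_N-C\omega_n-o(1).
\end{equation}

\emph{Step 3: passing to the limit.} Take replicas $\sigma^\ell$ from $G_{Y^*}$. The array $(\sigma_{i_j}^\ell)_{j,\ell\ge1}$ is separately exchangeable, and it converges in law along a further subsequence. By the Aldous--Hoover representation, as in \cite{Pan13}, the limit is described by a random probability measure $\mathcal G$ on $\{g\in L^2[0,1]:|g|\le1\}$. Given samples $g^\ell$ from $\mathcal G$ and independent uniform variables $v_j$, its entries are independent signs with means $g^\ell(v_j)$.

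The moments of $R_{12}$ converge to those of $\int_0^1g^1g^2$. By Step 1 and continuity, almost surely $|\int_0^1gg'|=q$ for all $g,g'$ in the support of $\mathcal G$, including $g=g'$. The equality case of the Cauchy--Schwarz inequality shows that this support is contained in $\{g_0,-g_0\}$ for some $g_0$.

Given the Poisson points, the arguments of the logarithms in $\cS_N$ and $\cE_N$ lie in a compact subset of $(0,\infty)$. We approximate the logarithm by polynomials and use dominated convergence. This shows that $\cS_N$ and $\cE_N$ converge to the same expressions with $\langle\cdot\rangle$ replaced by integration against $\mathcal G(dg)$, and with the spins replaced by the values of $g$ at independent uniform points. Both integrands are unchanged by $g\mapsto-g$. Therefore
\[
\cS_N-\cE_N\longrightarrow\E\,\cP_{\nu_n}(\pi_0)\ge f_{\RS}(\nu_n),
\]
where $\pi_0$ is the law of $|g_0|$ under Lebesgue measure. By \eqref{e:cavity} and Proposition~\ref{p:rsb}, we have $f\ge f(\nu_n)+c-C\omega_n$ for all large $n$. Letting $n\to\infty$ gives a contradiction.
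\end{proof}

\section{Fluctuations}\label{s:fluct}

\begin{proof}[Proof of Theorem~\ref{t:fluct}]
The first claim is \eqref{e:conc}, with $c_N=\E\Phi^*(X)$. Since $\sqrt N/B_N\to0$, it remains to treat the sum of the independent variables $\ell_e=\log\cosh X_e$. This part is as in \cite{CKS}. We have $|X_e|-\log2\le\ell_e\le|X_e|$ and $B_N\to\infty$. Regular variation and Karamata's theorem therefore give, for all $t,\delta>0$,
\[
\binom N2\P(\ell_e>t\beta B_N)\to t^{-\alpha},\qquad\limsup_{N\to\infty}\binom N2B_N^{-2}\,\E\big[\ell_e^2\one_{\ell_e\le\delta B_N}\big]\le C\delta^{2-\alpha}.
\]
By the convergence criterion for triangular arrays \cite[Chapter XVII]{Fel},
\[
\frac1{\beta B_N}\Big(\sum_e\ell_e-\binom N2\E\big[\ell_e\one_{\ell_e\le\beta B_N}\big]\Big)\longrightarrow Y_\alpha
\]
in law. As $\log Z_N=\Phi_N+\sum_e\ell_e$, the theorem holds with $c_N'=c_N+\binom N2\E[\ell_e\one_{\ell_e\le\beta B_N}]$.
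\end{proof}

\end{document}
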